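\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\B}{\mathbf B}
\newcommand{\R}{\mathrm R}
\newcommand{\rg}{\mathrm R\Gamma}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\hk}{\mathrm{HK}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\eet}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\Hu}{\mathrm{Hu}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Fnr}{F^{\mathrm{nr}}}
\newcommand{\Bdr}{\B^+_{\dr}}
\newcommand{\Bst}{\B^+_{\mathrm{st}}}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
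\newcommand{\sD}{\mathscr D}
\newcommand{\isom}{\xrightarrow{\sim}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Compactly supported $p$-adic cohomologies]
{Compactly supported $p$-adic cohomologies via compact pairs and \'etale charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Achinger, Gilles and Nizio{\l} on compactly supported $p$-adic cohomologies of smooth partially proper rigid analytic varieties. A lemma of point-set topology writes these cohomologies as colimits of cohomologies of quasi-compact pairs. It yields all the comparison isomorphisms, and it reduces the passage from de Rham duality to Hyodo-Kato duality to linear algebra in finite dimension. The syntomic trace is identified with the trace of Berkovich by pushing forward along \'etale charts.
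\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to reprove, by simpler means, the theorem of Achinger-Gilles-Nizio{\l} \cite[Th.~1.2]{AGN} that extends the $p$-adic comparison theorem of Colmez-Nizio{\l} \cite{CN4} to cohomology with compact support.

Fix a complete discretely valued field $K$ of mixed characteristic $(0,p)$ whose residue field $k$ is perfect. Write $C$ for a completed algebraic closure of $K$, and $\Fnr\subset C$ for the maximal unramified extension of $F=W(k)[1/p]$.

\subsection{Definitions}
Let $\sF$ be a presheaf of complexes on the category ${\rm Sm}_C$ of smooth rigid analytic varieties over $C$. Following van der Put \cite{vdP} and \cite{AGN}, we put
\begin{equation}\label{def}
\sF_c(X):=\colim_Z\,[\sF(X)\to \sF(X\setminus Z)],
\end{equation}
where $Z$ runs through the quasi-compact admissible opens of $X$ and $[\,\cdot\,]$ is the fiber. Applied to the pro-\'etale, syntomic, de Rham, $\Bdr$- and Hyodo-Kato cohomologies of \cite{CN3}, \cite{CN4}, this defines their compactly supported versions.

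\subsection{Main result}
All complexes below are complexes of solid modules, and $\otimes$ is the derived solid tensor product. We write $\Fnr\{-d\}$ for $\Fnr$ with Frobenius $p^d\varphi$ and $N=0$.

\begin{theorem}[Achinger-Gilles-Nizio{\l}]\label{main}
Let $X$ be a smooth partially proper rigid analytic variety over $C$, and let $r\in\N$.
\begin{enumerate}
\item The complex $\rg_{\proet,c}(X,\Q_p)$ is naturally quasi-isomorphic, in $\sD(\Q_{p,\Box})$, to Huber's $\rg_{\eet,c,\Hu}(X,\Q_p)$.
\item There is a natural period morphism
$$\alpha_r:\rg_{\syn,c}(X,\Q_p(r))\to\rg_{\proet,c}(X,\Q_p(r)),$$
and $\tau_{\le r}\alpha_r$ is a quasi-isomorphism.
\item The complexes $\rg_{\dr,c}(X)$ and $\rg_{\dr,c}(X/\Bdr)$ are filtered dg algebras\footnote{Without unit, unless $X$ is proper.} over $C$ and $\Bdr$, related by a filtered quasi-isomorphism
$$\rg_{\dr,c}(X/\Bdr)\otimes_{\Bdr}C\isom\rg_{\dr,c}(X).$$
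\item The complex $\rg_{\hk,c}(X)$ is a dg $\Fnr$-algebra with a Frobenius $\varphi$ and a monodromy $N$.
\begin{enumerate}
\item There are natural quasi-isomorphisms, linear over $C$ and $\Bdr$ respectively,
\begin{align*}
\iota_{\hk}&:\rg_{\hk,c}(X)\otimes_{\Fnr}C\isom\rg_{\dr,c}(X),\\
\iota_{\hk}&:\rg_{\hk,c}(X)\otimes_{\Fnr}\Bdr\isom\rg_{\dr,c}(X/\Bdr).
\end{align*}
\item Let $X$ have pure dimension $d$. There is a natural trace $\tr_{\hk}:H^{2d}_{\hk,c}(X)\to\Fnr\{-d\}$ which, with the cup product, induces isomorphisms of solid $(\varphi,N)$-modules
\begin{align*}
H^i_{\hk}(X)&\isom\underline{\Hom}_{\Fnr}(H^{2d-i}_{\hk,c}(X),\Fnr\{-d\}),\\
H^i_{\hk,c}(X)&\isom\underline{\Hom}_{\Fnr}(H^{2d-i}_{\hk}(X),\Fnr\{-d\}).
\end{align*}
The morphism $\iota_{\hk}$ carries this duality to de Rham duality.
\end{enumerate}
\item There is a distinguished triangle
$$\rg_{\syn,c}(X,\Q_p(r))\to[\rg_{\hk,c}(X)\otimes_{\Fnr}\Bst]^{N=0,\varphi=p^r}\xrightarrow{\iota_{\hk}}\rg_{\dr,c}(X/\Bdr)/F^r,$$
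and it lifts to Topological Vector Spaces.
\item Let $X$ have pure dimension $d$. The syntomic trace induces, through the period morphism, a natural map $\tr_{\proet}:H^{2d}_{\proet,c}(X,\Q_p(d))\to\Q_p$. It is equal to the map induced by Berkovich's trace.
\end{enumerate}
\end{theorem}

We start from the same material as \cite{AGN}: the theory without supports (Section~\ref{review}), Serre duality for Stein spaces and finiteness of overconvergent de Rham cohomology (Section~\ref{classical}), and Berkovich's \'etale cohomology. No result of \cite{AGN} on compact supports is used. Claims (2), (3), (4a) and (5) are formal in both treatments. The other three are simplified as follows.

\smallskip
(i) {\em Compact pairs.} In \cite[Sec.~2.2]{AGN}, claim (1) rests on open subsets built as tubes in formal models. We get such subsets directly on the Berkovich space, by removing from a compact domain a neighborhood of its topological boundary. It follows that $\sF_c$ only depends on the values of $\sF$ on quasi-compact varieties (Proposition~\ref{pairs}). This one statement serves for the passage from $\Z_p$ to $\Q_p$ in (1) and for all the formal claims.

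\smallskip
(ii) {\em Duality in finite rank.} In \cite[Sec.~5]{AGN}, Serre duality between nuclear Fr\'echet spaces and spaces of compact type is lifted to the solid derived category and glued there, and the result is descended from $C$ to $\Fnr$. We glue only a duality of abstract vector spaces. The subsets from (i) have compactly supported cohomology of finite rank, so the solid structure and the descent to $\Fnr$ are handled in finite rank.

\smallskip
(iii) {\em \'Etale charts.} The period morphism is a map of \'etale sheaves, hence commutes with pushforward along \'etale maps. This reduces (6) to evaluating both traces on a single class on $(\mathbb P^1)^d$, and the same class normalizes $\tr_{\hk}$. The proof in \cite[Sec.~7.3]{AGN} uses the algebraic comparison theorem and the GAGA theorems of Shao \cite{Shao}; we need neither.\footnote{That proof is written for varieties defined over $K$, and it starts from a covering by open discs. Such a covering need not exist: no disc inside an annulus meets the skeleton. \'Etale charts avoid this point as well.}

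\begin{remark}
\begin{enumerate}
\item Several ideas are borrowed. The Mayer-Vietoris argument in Proposition~\ref{pairs} is the one by which \cite{AGN} compares $\Z_p$ with $\Q_p$. Reading off Frobenius on $H^{2d}_{\hk,c}$ from a polydisc shared with a projective variety also comes from \cite{AGN}. The Stein case of Lemma~\ref{dR} is the argument of Grosse-Kl\"onne \cite[Sec.~4]{GK1}. Traces are constructed by \'etale charts in \cite[Exp.~XVIII]{SGA4} and \cite[Sec.~7.2]{Ber}; we use the method to compare two traces.
\item For Hyodo-Kato duality for semistable schemes see Ertl-Yamada \cite{EY}, and for relative coherent traces see Abe-Lazda \cite{AL}. Theorem~\ref{main} is applied to the $C_{\rm st}$-conjecture by Colmez-Gilles-Li-Nizio{\l} \cite{CGLN}.
\end{enumerate}
\end{remark}

\subsubsection*{Notation and conventions}
As in \cite{AGN}, varieties are separated, taut and countable at infinity. We view them as Berkovich spaces \cite[Sec.~8.3]{Hub96}, and the words ``open'' and ``neighborhood'' refer to the Berkovich topology, which is locally compact and Hausdorff. The quasi-compact admissible opens are the compact strictly analytic domains; we call them {\em compact domains}. Every compact subset has a basis of neighborhoods that are compact domains. Partially proper means without boundary, and this property passes to open subsets.

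The underlying group $M(*)$ of a solid module $M$ is called its group of {\em points}. The solid ring $\Fnr$ is the colimit of the finite unramified extensions $F'$ of $F$. The rings $C$, $\Bdr$, $\Bst$ are direct sums of Fr\'echet spaces over each $F'$. So they are flat over $F'$ (\cite[Sec.~3]{RR}, \cite[App.~A]{Bos}), and hence over $\Fnr$. Since $F'\to C$ has a continuous linear retraction, the map $M\to M\otimes_{\Fnr}C$ is injective for every solid $\Fnr$-module $M$. We identify $\Q_p(m)$ with $\Q_pt^m\subset\Bdr$ and recall from \cite[Sec.~5.3]{Fon} that
\begin{equation}\label{fund}
(\Bst)^{N=0,\varphi=p^m}\cap t^m\Bdr=\Q_pt^m,\qquad m\ge0.
\end{equation}
Throughout, $X$ is smooth and partially proper over $C$.

\section{Pro-\'etale cohomology with compact support}
In this section we establish the general properties of the functor \eqref{def} and deduce claim (1).

\subsection{Reduction to compact pairs}

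\begin{lemma}\label{cut}
Let $Z\subset X$ be compact. There are compact domains $W\subset V$ of $X$ such that $U:=V\setminus W$ is open and contains $Z$, and $\{V,X\setminus U\}$ is an admissible covering of $X$ by analytic domains with intersection $W$.
\end{lemma}
\begin{proof}
Take a compact domain $V$ whose topological interior $V^\circ$ contains $Z$. The compact set $V\setminus V^\circ$ is disjoint from $Z$, so it has a neighborhood $W'$ which is a compact domain disjoint from $Z$. Put $W=V\cap W'$. Then $U=V^\circ\setminus W'$ is open and contains $Z$. The set $X\setminus U$ coincides with $W'$ inside $V^\circ$ and is a neighborhood of every point outside $V^\circ$. Hence it is an analytic domain, and the interiors of $V$ and $X\setminus U$ cover $X$.
\end{proof}

Applying the lemma repeatedly, we fix triples $(U_n,V_n,W_n)$ as above with
\begin{equation}\label{exh}
U_n\subset V_n\subset U_{n+1},\qquad X=\textstyle\bigcup_nU_n.
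\end{equation}

By a {\em theory} we mean a presheaf on ${\rm Sm}_C$, with values in a stable $\infty$-category with limits and colimits, that sends admissible coverings with two members to cartesian squares. Sheaves are theories. Theories are stable under finite limits and under tensoring with a fixed module, and $\sF\mapsto\sF_c$ commutes with both operations.

\begin{proposition}\label{pairs}
\begin{enumerate}
\item For every theory $\sF$ we have, naturally in $\sF$,
$$\sF_c(X)\simeq\colim_n\,[\sF(V_n)\to\sF(W_n)].$$
\item Let $\sF$ be a theory and $\sG$ a sheaf. A natural transformation $u:\sF\to\sG$ given on quasi-compact varieties induces a natural map $u_c:\sF_c(X)\to\sG_c(X)$. If $u$ is a quasi-isomorphism on quasi-compact varieties, so is $u_c$. The same holds for $\tau_{\le r}u$ and $\tau_{\le r}u_c$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{exh}, the systems $\{X\setminus Z\}_Z$ and $\{X\setminus U_n\}_n$ are cofinal in each other. So $\sF_c(X)$ is the colimit of the fibers $[\sF(X)\to\sF(X\setminus U_n)]$, and restriction identifies these with $[\sF(V_n)\to\sF(W_n)]$ by Lemma~\ref{cut}. This is (1). For any $Y$ we have $\sG(Y)=\lim_V\sG(V)$, over the compact domains $V\subset Y$. Hence $u$ extends uniquely to ${\rm Sm}_C$ and induces $u_c$. Now (2) follows from (1) and the five lemma.
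\end{proof}

\subsection{Properties}
Let $\sF$ be an \'etale sheaf with values in solid complexes concentrated in degrees $\ge0$. Evaluate it on an extremally disconnected set $S$, and restrict it to the open subsets of $X$ or to Berkovich's \'etale site of $X$. The result is a bounded below complex of abelian sheaves $\sF_X$. Since $\Gamma_c=\colim_Z\Gamma_Z$, we have $\sF_c(X)(S)=\rg_c(X,\sF_X)$. So the usual formalism of compact supports applies, and we will use three parts of it.
\begin{enumerate}[label=(S\arabic*)]
\item\label{cosheaf} On open subsets, $U\mapsto\sF_c(U)$ is a cosheaf \cite[Th.~5.5.5.1]{Lur}. In particular it turns increasing unions into colimits. If $X=\bigcup O_i$ is an open covering and $\sF_c$ lies in degrees $\le m$ on all finite intersections of the $O_i$, then so does $\sF_c(X)$, and we have an exact sequence
$$\textstyle\bigoplus_{i,j}H^m\sF_c(O_i\cap O_j)\to\bigoplus_iH^m\sF_c(O_i)\to H^m\sF_c(X)\to0.$$
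\item\label{triangle} For a compact set $V\subset X$, let $\sF(V^\dagger)$ be the colimit of $\sF$ over the neighborhoods of $V$. It is the cohomology of $\sF_X|_V$. The open-closed triangle of the compact space $V_n=U_n\sqcup W_n$ thus reads
$$\sF_c(U_n)\simeq[\sF(V_n^\dagger)\to\sF(W_n^\dagger)].$$
\item\label{push} Let $f:X\to Y$ be an \'etale map of smooth partially proper varieties. Then $f^*\sF_Y=\sF_X$, the functor $f_!$ is exact and left adjoint to $f^*$, and $\rg_c(X,-)=\rg_c(Y,f_!(-))$ \cite[Sec.~5.2, 5.4]{Ber}. The counit gives a map $f_!:\sF_c(X)\to\sF_c(Y)$. It is natural in $\sF$ and compatible with composition. For an open immersion it is the map in \ref{cosheaf}.
\end{enumerate}

\subsection{Comparison with Huber's cohomology}
Let $(A_n)_n$ be a projective system of sheaves of $\Z/p^n$-modules on the rigid \'etale site of $X$. Huber \cite{Hub98} defines its compactly supported cohomology by deriving the functor $(A_n)_n\mapsto\Gamma_c(X,\lim_nA_n)$. Here $\Gamma_c$ consists of the sections with proper support; as $X$ is partially proper, these are the sections that vanish outside a compact domain \cite[Prop.~5.6.5]{Hub96}. The value of $\rg_{\eet,c,\Hu}(X,\Z_p)$ on a profinite set $S$ is obtained by taking the constant sheaves $A_n=\mathscr C(S,\Z/p^n)$, and $\rg_{\eet,c,\Hu}(X,\Q_p)$ is obtained by inverting $p$.

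\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
Let $I^\bullet$ be an injective resolution of the system $(A_n)_n$, and put $L^\bullet=\lim_nI_n^\bullet$. For an open $j:Y\hookrightarrow X$, the complex $L^\bullet(Y)$ computes $\R\lim_n\rg_{\eet}(Y,A_n)$ \cite[Sec.~3]{Jan}. The restriction $L^\bullet(X)\to L^\bullet(Y)$ is surjective, because it results from applying $\Hom(-,I^\bullet)$ to the monomorphism $(j_!\Z/p^n)_n\to(\Z/p^n)_n$. Its kernel is therefore its fiber. So Huber's complex
$$\Gamma_c(X,L^\bullet)=\colim_Z\ker\big(L^\bullet(X)\to L^\bullet(X\setminus Z)\big)$$
is $\sF_c(X)$ for $\sF=\R\lim_n\rg_{\eet}(-,A_n)$, functorially in $(A_n)_n$. For $A_n=\mathscr C(S,\Z/p^n)$ we have $\sF=\rg_{\proet}(-,\Z_p)(S)$ by \cite[Cor.~3.17, Prop.~8.2]{Sch}. Hence
$$\rg_{\eet,c,\Hu}(X,\Z_p)\simeq\rg_{\proet,c}(X,\Z_p).$$
On quasi-compact varieties we have $\rg_{\proet}(-,\Z_p)[1/p]\isom\rg_{\proet}(-,\Q_p)$. By Proposition~\ref{pairs},
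\begin{equation}\label{ZQ}
\rg_{\proet,c}(X,\Z_p)[1/p]\isom\rg_{\proet,c}(X,\Q_p),
\end{equation}
and the claim follows.
\end{proof}

\section{De Rham, Hyodo-Kato and syntomic cohomologies with compact support}
We state what we need from the theory without supports, and then prove claims (2), (3), (4a) and (5).

\subsection{Cohomologies without support}\label{review}
(i) {\em Comparison morphisms.} Colmez and Nizio{\l} define \'etale sheaves $\rg_{\hk}(-)$, $\rg_{\dr}(-/\Bdr)$ and $\rg_{\syn}(-,\Q_p(r))$ on ${\rm Sm}_C$ by descent from semistable formal schemes. The first is a sheaf of dg $\Fnr$-algebras with an invertible Frobenius $\varphi$ and a derivation $N$. The second, like $\rg_{\dr}(-)$, is a sheaf of filtered dg algebras. The projection from syntomic to filtered crystalline cohomology gives a map
$$\rho:\rg_{\syn}(-,\Q_p(r))\to F^r\rg_{\dr}(-/\Bdr)\to\rg_{\dr}(-/\Bdr).$$

\begin{theorem}[{Colmez-Nizio{\l}, \cite[Th.~1.3, Sec.~3.3, Th.~4.6, Sec.~5.1, Th.~7.3]{CN4}}]\label{CN}
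The following hold, naturally in the quasi-compact variety $Y\in{\rm Sm}_C$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The Fontaine-Messing map $\alpha_r:\rg_{\syn}(Y,\Q_p(r))\to\rg_{\proet}(Y,\Q_p(r))$ becomes a quasi-isomorphism under $\tau_{\le r}$. It lifts to Topological Vector Spaces.
\item There is a map of filtered algebras $\vartheta$ fitting in distinguished triangles
$$F^{r-1}\rg_{\dr}(Y/\Bdr)\xrightarrow{t}F^r\rg_{\dr}(Y/\Bdr)\xrightarrow{\vartheta}F^r\rg_{\dr}(Y).$$
\item There are Hyodo-Kato quasi-isomorphisms, compatible with $\vartheta$ and with products,
$$\iota_{\hk}:\rg_{\hk}(Y)\otimes_{\Fnr}C\isom\rg_{\dr}(Y),\quad
\iota_{\hk}:\rg_{\hk}(Y)\otimes_{\Fnr}\Bdr\isom\rg_{\dr}(Y/\Bdr).$$
\item There is a quasi-isomorphism
$$\big[[\rg_{\hk}(Y)\otimes_{\Fnr}\Bst]^{N=0,\varphi=p^r}\xrightarrow{\iota_{\hk}}\rg_{\dr}(Y/\Bdr)/F^r\big]\isom\rg_{\syn}(Y,\Q_p(r)).$$
It identifies $\rho$ with the projection to $\rg_{\hk}(Y)\otimes_{\Fnr}\Bst$ followed by $\iota_{\hk}$.
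\end{enumerate}
\end{theorem}

The paper \cite{CN4} is written with locally convex spaces; like \cite{AGN}, we read it in solid modules. On an affine semistable model the statements are filtered colimits of statements about complexes of Fr\'echet spaces, where strict exactness and completed tensor products agree with their solid versions (\cite[Sec.~3]{RR}, \cite[App.~A]{Bos}). A quasi-compact $Y$ has a hypercovering by finitely many such models in each degree, and a flat tensor product commutes with the totalization of complexes in degrees $\ge0$.

\smallskip
(ii) {\em Chern classes.} The normalizations of $\alpha_r$ in the literature differ by powers of $p$, which matters only for claim (6). We take the one for which $\alpha_r$ is the identity of $\Q_pt^r$ on a point. On a semistable model, $\alpha_r$ and $\rho$ then respect products and first Chern classes \cite[Sec.~2.2, 3.1, Prop.~3.2.4]{Ts}.

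We need this only for $P:=(\mathbb P^1_C)^d$ with its standard smooth model. Let $h_{\syn}\in H^{2d}_{\syn}(P,\Q_p(d))$ be the product of the first Chern classes of the $d$ bundles ${\rm pr}_i^*\mathscr O(1)$, and let $h_{\dr}$, $h_{\eet}$ be its de Rham and \'etale analogs. Viewing $t$ in $H^0_{\syn}(P,\Q_p(1))$, we have
\begin{equation}\label{chern}
\vartheta\rho(h_{\syn})=h_{\dr},\qquad\rho(t^dh_{\syn})=t^d\rho(h_{\syn}),\qquad\alpha_{2d}(t^dh_{\syn})=t^dh_{\eet}.
\end{equation}
The class $h_{\eet}$ is a basis of $H^{2d}_{\proet}(P,\Q_p(d))$. The Hyodo-Kato cohomology of $P$ is the crystalline cohomology of $(\mathbb P^1_k)^d$ tensored with $\Fnr$ \cite[Sec.~4.3]{CN3}, so $H^{2d}_{\hk}(P)\simeq\Fnr\{-d\}$.

\subsection{Passage to compact support}

\begin{proof}[Proof of Theorem~\ref{main}\,(2), (3), (4a), (5)]
If $\sF$ is a sheaf of dg algebras, the fibers in \eqref{def} are non-unital dg algebras and $\sF(X)$-modules, and so is their filtered colimit. Filtrations, $\varphi$ and $N$ pass to $\sF_c$ by functoriality. This gives the structures in (3) and (4), and the cup product $\sF(X)\otimes\sF_c(X)\to\sF_c(X)$.

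Theorem~\ref{CN}\,(b) says that $\rg_{\dr}(Y/\Bdr)\otimes_{\Bdr}C\to\rg_{\dr}(Y)$ is a filtered quasi-isomorphism. This map, and those in (a), (c), (d), go from a theory to a sheaf. Proposition~\ref{pairs}\,(2) turns (a), (b), (c), (d) into (2), (3), (4a) and the triangle in (5). The description of $\rho$ in (d) persists with compact support.

Topological Vector Spaces are presheaves of solid $\Q_p$-complexes on perfectoid spaces $T$ over $C$. The triangle in (5) is the value at $T={\rm Spa}(C)$ of the fiber sequence of the map of presheaves
$$[\rg_{\hk,c}(X)\otimes_{\Fnr}\mathbb B^+_{\rm st}(T)]^{N=0,\varphi=p^r}\xrightarrow{\iota_{\hk}}\big(\rg_{\dr,c}(X/\Bdr)\otimes_{\Bdr}\mathbb B^+_{\dr}(T)\big)/F^r.$$
This is the required lift. Proposition~\ref{pairs}, applied to the lift in (a), shows that $\alpha_r$ lifts with it.
\end{proof}

\section{Poincar\'e duality}
We prove claim (4b). From now on $X$ has pure dimension $d$.

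\subsection{Classical results}\label{classical}
(i) {\em Finiteness.} A smooth quasi-compact dagger variety over $C$ has finite-dimensional de Rham cohomology (see \cite{GK2} for a discretely valued field and \cite{Vez} in general). A compact domain $V\subset X$ is a quasi-compact open of the dagger variety attached to $X$ \cite[Th.~2.27]{GK1}. Its de Rham cohomology is $H^i_{\dr}(V^\dagger)(*)$, by definition for a dagger affinoid and by Mayer-Vietoris in general. Thus
\begin{equation}\label{GK}
\dim_CH^i_{\dr}(V^\dagger)(*)<\infty.
\end{equation}

(ii) {\em Serre duality.} We call a variety {\em Stein} if it has a closed immersion into an open polydisc. Since $X$ has no boundary, it is covered by Stein opens. Since it is separated, finite intersections of Stein opens are Stein.

\begin{theorem}[van der Put \cite{vdP}, Beyer \cite{Bey}; see also \cite{AL}]\label{Serre}
Let $Y$ be smooth and Stein of pure dimension $d$. Then $H^q_c(Y,\Omega^j)=0$ for $q\ne d$. There is a residue map $H^d_c(Y,\Omega^d)\to C$ which is compatible with open immersions and vanishes on the image of $H^d_c(Y,\Omega^{d-1})$. It identifies the vector space $H^d_c(Y,\Omega^{d-j})$ with the continuous dual of the Fr\'echet space $\Omega^j(Y)$.
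\end{theorem}

On a polydisc, the residue is the coefficient of $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}$, up to a sign depending on $d$. The image of this class in $H^{2d}_{\dr}(P)$ is $\pm h_{\dr}$. We fix the sign of the residue so that $h_{\dr}$ corresponds to $1$.

\subsection{Finiteness}
Let $E$ be $\Fnr$ or $C$. A solid $E$-module is {\em free} if it is a direct sum of copies of $E$. Extension of scalars embeds abstract $E$-vector spaces, exactly and fully faithfully, as the free modules, and these are projective. So free modules are stable under kernels, cokernels, extensions and filtered colimits, and maps between them can be studied on points. We put $M^\vee=\underline{\Hom}_E(M,E)$.

The sections over $S$ of a free module, or of a Fr\'echet space, are functions on $S$. So a map {\em to} such a module vanishes if it vanishes on points, and a map {\em from} such a module is injective if it is injective on points.

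\begin{lemma}\label{linear}
\begin{enumerate}
\item Let $M$ be a solid $\Fnr$-module. If $M\otimes_{\Fnr}C$ is free of finite rank, so is $M$.
\item If $M$ is a free $E$-module of countable rank, then $M\isom M^{\vee\vee}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $M\otimes_{\Fnr} C=C^n$. Any $m$ linearly independent points of $M$ give an injection $(\Fnr)^m\to M$ and, by flatness, an injection $C^m\to C^n$. So $m\le n$, and we may take the points to be a basis of $M(*)$. Then $M\to C^n/C^m$ vanishes on points, hence vanishes, and $m=n$. The module $M/(\Fnr)^m$ now becomes zero after tensoring with $C$, so it is zero.

(2) We may assume that $M=E^{\oplus\N}$, so that $M^\vee=E^{\N}$. A section of $M^{\vee\vee}$ over $S$ is a linear map $\lambda$ from $E^\N$ to $\underline{\Hom}(S,E)$, which is a submodule of the Banach space $\mathscr C(S,C)$. Let $x$ be a point of $E^\N$. Its truncations, together with $x$ itself, form a section of $E^\N$ over $\N\cup\{\infty\}$, since each coordinate is locally constant. Hence $\lambda(x)$ is the sum of the convergent series $\sum x_n\lambda(e_n)$. As the $x_n$ are arbitrary, almost all $\lambda(e_n)$ vanish. So $\lambda$ agrees on points, and therefore everywhere, with the section $(\lambda(e_n))_n$ of $M$. This proves surjectivity, and injectivity is clear.
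\end{proof}

\begin{proposition}\label{finite}
Let $H$ denote de Rham or Hyodo-Kato cohomology. The modules $H^i(V_n^\dagger)$ and $H^i_c(U_n)$ are free of finite rank, and
$$H^i(X)=\lim_nH^i(V_n^\dagger),\qquad H^i_c(X)=\colim_nH^i_c(U_n).$$
In particular, $H^i_c(X)$ is free of countable rank, and $H^i(X)$ is a countable product of copies of $E$.
\end{proposition}
\begin{proof}
Let $V\subset X$ be a compact domain. We first upgrade \eqref{GK} to solid modules, by the usual Baire argument. Being locally defined by finitely many inequalities, $V$ has a countable basis of neighborhoods that are compact domains. Their \v Cech-de Rham complexes form a sequence $A^\bullet_0\to A^\bullet_1\to\cdots$ of complexes of Banach spaces with $H^i_{\dr}(V^\dagger)=\colim_sH^i(A_s^\bullet)$. By \eqref{GK}, after reindexing, there are cocycles $e_1,\dots,e_m\in A^i_0$ such that the induced map $C^m\to H^i_{\dr}(V^\dagger)$ is bijective on points. This map is then injective.

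Let $Z^i_s\subset A^i_s$ be the Banach space of cocycles. It is the union of the images of the Banach spaces
$$Q_{s'}=\{(z,a,c)\in Z^i_s\times A^{i-1}_{s'}\times C^m:\ z=da+\textstyle\sum c_je_j\text{ in }A^i_{s'}\},\qquad s'\ge s.$$
One of these images is not meager. By the open mapping theorem, the corresponding map $Q_{s'}\to Z^i_s$ is surjective, hence an epimorphism of solid modules. So $Z^i_s\to H^i_{\dr}(V^\dagger)$ factors through $C^m$. As $s$ is arbitrary, $H^i_{\dr}(V^\dagger)=C^m$.

Taking a colimit in Theorem~\ref{CN}\,(c), we get
\begin{equation}\label{HKdagger}
H^i_{\hk}(V^\dagger)\otimes_{\Fnr}C\isom H^i_{\dr}(V^\dagger).
\end{equation}
So $H^i_{\hk}(V^\dagger)$ is free of finite rank by Lemma~\ref{linear}\,(1). The statements on $H_c^i$ now follow from \ref{triangle} and \ref{cosheaf}. Finally, $\rg(X)=\R\lim_n\rg(V_n^\dagger)$ by \eqref{exh}, and $\R^1\lim$ vanishes on a tower of free modules of finite rank by Mittag-Leffler.
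\end{proof}

\subsection{De Rham duality}
The next statement concerns abstract vector spaces only.

\begin{lemma}\label{dR}
We have $H^q_{\dr,c}(X)=0$ for $q>2d$. The residues glue to a map $\tr_{\dr}:H^{2d}_{\dr,c}(X)\to C$, compatible with open immersions. The cup product induces a bijection
$$H^i_{\dr}(X)(*)\isom\Hom_C(H^{2d-i}_{\dr,c}(X)(*),C).$$
\end{lemma}
\begin{proof}
The modules $H^q_{\dr,c}(X)$ are free, so we can work with points. Assume first that $X$ is Stein. The complex $\Omega^\bullet(X)$ computes $H^*_{\dr}(X)$. By Theorem~\ref{Serre}, its continuous dual, placed in degrees $d,\dots,2d$, computes $H^*_{\dr,c}(X)$. By Proposition~\ref{finite}, $H^i_{\dr}(X)\simeq C^I$ with $I$ countable. The surjection $\Omega^i(X)^{d=0}\to C^I$ comes from a solid map, so it is continuous. Hence its kernel $d\Omega^{i-1}(X)$ is closed. By the open mapping theorem, the differentials of $\Omega^\bullet(X)$ are strict and its $i$-th cohomology is $C^I$ with the product topology.

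The spaces $\Omega^j(X)$ are of countable type, so the Hahn-Banach theorem holds for them \cite[Sec.~4.2]{PGS}, and the continuous dual commutes with cohomology. Thus $H^{2d-i}_{\dr,c}(X)$ is the continuous dual $C^{\oplus I}$ of $C^I$. Its algebraic dual is $C^I$, as claimed.

For general $X$, apply \ref{cosheaf} to the covering by all Stein opens. This gives the vanishing and the trace. For $O\subset X$ open we then have a map
$$\rg_{\dr}(O)(*)\to\Hom_C(\rg_{\dr,c}(O)(*),C[-2d]).$$
Both sides are sheaves in $O$, and the map is a quasi-isomorphism on all finite intersections of Stein opens. So it is one on $X$.
\end{proof}

\subsection{Hyodo-Kato duality}

\begin{lemma}\label{trace}
The map $\tr_{\dr}\circ\iota_{\hk}$ takes values in $\Fnr$ and defines a morphism of $(\varphi,N)$-modules
$$\tr_{\hk}:H^{2d}_{\hk,c}(X)\to\Fnr\{-d\}.$$
It is compatible with open immersions, and it is an isomorphism if $X$ is connected. Moreover, $\rho(h_{\syn})=\iota_{\hk}(h_{\hk})$ for a class $h_{\hk}\in H^{2d}_{\hk}(P)$ of trace $1$.
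\end{lemma}
\begin{proof}
We start with $P$. Choose a basis $e$ of $H^{2d}_{\hk}(P)$ with $\varphi e=p^de$ and $Ne=0$. By Theorem~\ref{CN}\,(d), $h_{\syn}$ projects to a class $e\otimes b$ with $b\in(\Bst)^{N=0,\varphi=1}=\Q_p$. Put $h_{\hk}=be$. Its image in $\Bdr$-cohomology is $\rho(h_{\syn})$. By \eqref{chern}, its image in de Rham cohomology is $h_{\dr}$, which has trace $1$. This proves the lemma for $P$.

If $X$ is connected then $H^0_{\dr}(X)=C$, and $\tr_{\dr}$ is an isomorphism by Lemma~\ref{dR}. So an open immersion of nonempty connected varieties induces an isomorphism on $H^{2d}_{\dr,c}$. By (4a), it also induces one on the free modules $H^{2d}_{\hk,c}$. A $C$-point of $X$ has a neighborhood $D$ which is an open polydisc, and $D$ is also an open subset of $P$. The isomorphisms
$$H^{2d}_{\hk,c}(X)\xleftarrow{\sim}H^{2d}_{\hk,c}(D)\isom H^{2d}_{\hk}(P)$$
commute with $\varphi$, $N$ and $\tr_{\dr}\circ\iota_{\hk}$. This settles the connected case. In general, take the sum over the connected components.
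\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(4b)]
Let $H$ be de Rham or Hyodo-Kato cohomology. The cup product and the trace give a map of towers of free modules of finite rank
$$u_n:H^i(V_n^\dagger)\to H^{2d-i}_c(U_n)^\vee,$$
which factors through $H^i(U_n)$. We claim that the transition maps $\ker u_{n+1}\to\ker u_n$ and $\coker u_{n+1}\to\coker u_n$ are zero.

For de Rham cohomology we check this on points. There, Lemma~\ref{dR} for $U_n$ identifies $u_n$ with the restriction $H^i(V_n^\dagger)\to H^i(U_n)$. The claim follows from the chain of restrictions
$$H^i(V_{n+1}^\dagger)\to H^i(U_{n+1})\to H^i(V_n^\dagger)\to H^i(U_n).$$
By \eqref{HKdagger} and (4a), and since $\iota_{\hk}$ respects products and traces, the de Rham map $u_n$ is the extension of scalars of the Hyodo-Kato one. So the claim holds for Hyodo-Kato cohomology too.

Hence $\lim_nu_n$ is an isomorphism. By Proposition~\ref{finite}, it is the duality map
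$$H^i(X)\isom H^{2d-i}_c(X)^\vee.$$
Dualizing and using Lemma~\ref{linear}\,(2), we get $H^{2d-i}_c(X)\isom H^i(X)^\vee$. This proves both dualities, in solid modules and for both cohomologies, and $\iota_{\hk}$ respects the pairings. In the Hyodo-Kato case, $\varphi$ is multiplicative, $N$ is a derivation, and $\tr_{\hk}$ is a map of $(\varphi,N)$-modules to $\Fnr\{-d\}$. So the duality maps commute with $\varphi$ and $N$.
\end{proof}

\section{Trace maps}
It remains to prove claim (6). We define the two traces and show that both are compatible with \'etale pushforward.

\subsection{Definitions}
(i) {\em Syntomic trace.} By (4a), $\tr_{\hk}$ extends linearly to a map
$$\tr_{\B}:H^{2d}_{\dr,c}(X/\Bdr)\to\Bdr.$$
It is compatible with open immersions, and it is an isomorphism if $X$ is connected. For $r\ge d$, consider the map $\tr_{\syn}:=\tr_{\B}\circ\rho$ on $H^{2d}_{\syn,c}(X,\Q_p(r))$.

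As $\rho$ factors through the middle term of the triangle (5), the values of $\tr_{\syn}$ lie in $(\Bst)^{N=0,\varphi=p^{r-d}}$, by Lemma~\ref{trace}. On the other hand, $\rho$ factors through $F^r\rg_{\dr,c}(X/\Bdr)$. Since $F^s\rg_{\dr,c}(X)=0$ for $s>d$, claim (3) shows that $t^{r-d}:F^d\to F^r$ is a quasi-isomorphism. So the values also lie in $t^{r-d}\Bdr$. By \eqref{fund} they lie in the closed line $\Q_pt^{r-d}$, and we obtain a solid map
$$\tr_{\syn}:H^{2d}_{\syn,c}(X,\Q_p(r))\to\Q_p(r-d).$$
By (2), $\alpha_{2d}$ is an isomorphism in degree $2d$. We define
$$\tr_{\proet}:H^{2d}_{\proet,c}(X,\Q_p(d))\to\Q_p,\qquad x\mapsto t^{-d}\tr_{\syn}(\alpha_{2d}^{-1}(t^dx)).$$

(ii) {\em Berkovich's trace.} We recall from \cite[Cor.~5.3.8, Th.~7.2.1]{Ber} that $H^q_{\eet,c}(X,\Z/p^n)=0$ for $q>2d$, and that separated smooth morphisms have trace maps. These are compatible with base change, with composition and with change of $n$. The trace is the counit for an \'etale map, and the degree for $\mathbb P^1_C$. In particular we have maps $H^{2d}_{\eet,c}(X,\Z/p^n(d))\to\Z/p^n$. They commute with the pushforwards \ref{push} and, one factor of $P$ at a time, they send $h_{\eet}$ to $1$. Their sources are discrete by Proposition~\ref{pairs}\,(1). Composing with reduction modulo $p^n$, passing to the limit and using \eqref{ZQ}, we get a solid map
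$$\tr_{\Ber}:H^{2d}_{\proet,c}(X,\Q_p(d))\to\Q_p.$$

\subsection{Comparison of the two traces}

\begin{lemma}\label{etale}
Let $f:X\to Y$ be an \'etale map of smooth partially proper varieties of pure dimension $d$. Then $\tr_{\Ber}\circ f_!=\tr_{\Ber}$ and $\tr_{\proet}\circ f_!=\tr_{\proet}$.
\end{lemma}
\begin{proof}
By \ref{push}, $f_!$ commutes with every map of \'etale sheaves. Applied to the changes of coefficients $\Q_p\leftarrow\Z_p\to\Z/p^n$, this gives the first equality. Applied to $\alpha_{2d}$ and $\rho$, it reduces the second one to $\tr_{\B}\circ f_!=\tr_{\B}$.

We may assume that $X$ is connected. An \'etale map is a local isomorphism at a $C$-point, so there is an open polydisc $j:D\hookrightarrow X$ such that $fj$ is an open immersion. Then
$$\tr_{\B}\circ f_!\circ j_!=\tr_{\B}\circ(fj)_!=\tr_{\B}\circ j_!.$$
The map $j_!$ is bijective in degree $2d$, because $\tr_{\B}$ is bijective for $D$ and for $X$. We conclude by cancelling it.
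\end{proof}

\begin{lemma}\label{vanish}
We have $H^q_{\proet,c}(X,\Q_p)(*)=0$ for $q>2d$.
\end{lemma}
\begin{proof}
We work with points. Since $U_m\subset V_m\subset U_{m+1}$, we have
$$\rg_{\proet,c}(X,\Z_p)=\colim_m\R\lim_n\rg_{\eet,V_m}(X,\Z/p^n)=\colim_m\R\lim_n\rg_{\eet,c}(U_m,\Z/p^n).$$
The complexes $\rg_{\eet,c}(U_m,\Z/p^n)$ lie in degrees $\le2d$. Their transition maps in $n$ are surjective on $H^{2d}$, because $H^{2d+1}_{\eet,c}(U_m,\Z/p)=0$. So $\R\lim_n$ lies in degrees $\le2d$. Now use \eqref{ZQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(6)]
Two maps to $\Q_p$ are equal if they are equal on points. For $X=P$, formulas \eqref{chern} and Lemma~\ref{trace} give
$$\tr_{\proet}(h_{\eet})=t^{-d}\tr_{\B}(\rho(t^dh_{\syn}))=\tr_{\hk}(h_{\hk})=1=\tr_{\Ber}(h_{\eet}).$$
As $h_{\eet}$ is a basis, the two traces agree on $P$. By Lemma~\ref{etale}, they agree on every partially proper variety that is \'etale over $P$.

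A smooth variety without boundary is covered by open subsets $O_i$ that are \'etale over $\mathbb A^d_C\subset P$ \cite[Cor.~5.4.8]{Duc}. By \ref{cosheaf}, and by Lemma~\ref{vanish} for the finite intersections of the $O_i$, the map
$$\textstyle\bigoplus_iH^{2d}_{\proet,c}(O_i,\Q_p(d))\to H^{2d}_{\proet,c}(X,\Q_p(d))$$
is surjective on points. Both traces are compatible with it, so they agree on $X$.
\end{proof}

\end{document}
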